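\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cAt}{\widetilde{\mathcal A}}
\newcommand{\cK}{\mathcal K}
\newcommand{\hL}{\mathbb L}
\newcommand{\vep}{\varepsilon}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\ii}{\mathrm i}

\title[A short proof of optimal $1/t$ convergence]{A short proof of the optimal $1/t$ convergence of the Lax--Oleinik semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lax--Oleinik semigroup, Peierls barrier, Aubry set, hyperbolicity, semiconcavity}

\begin{document}

\begin{abstract}
Consider a Tonelli Hamiltonian on a closed manifold whose Aubry set is a finite union of hyperbolic fixed points and hyperbolic periodic orbits. Chen and Zhu recently proved that the Lax--Oleinik semigroup and the minimal action converge at the rate $O(1/t)$, and that this rate is sharp as soon as a periodic orbit is present. We give a short proof of these results under the same hypotheses, without invariant manifolds or smooth subsolutions. Hyperbolicity enters through one inequality for the linearized flow, and both sides of the rate estimate come from a single shortcut, found by the pigeonhole principle.
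\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec_intro}

Fix a closed connected Riemannian manifold $M$ and a {\it Tonelli Hamiltonian} $H\in C^k(T^*M)$, $k\ge2$. Thus $H$ is superlinear on each fiber and $\partial^2_{pp}H$ is positive definite. Write $L$ for the dual Lagrangian and $c_H$ for Ma\~n\'e's critical value. For $t>0$, the {\it minimal action} and the {\it Lax--Oleinik semigroup} are
\[
h_t(x,y):=\inf_{\gamma(0)=x,\ \gamma(t)=y}\int_0^tL(\gamma,\dot\gamma)\,ds,
\qquad
T_t^-u(x):=\inf_{y\in M}\{u(y)+h_t(y,x)\},
\]
where $\gamma$ is continuous and piecewise $C^1$, and $u\in C(M)$. The {\it Peierls barrier} is the function $h:=\liminf_{t\to\infty}(h_t+c_Ht)$.

By a theorem of Fathi \cite{Fathi98}, $T_t^-u+c_Ht$ has a uniform limit $u_\infty$ as $t\to\infty$. How fast the limit is approached depends on the dynamics near the Aubry set $\cAt^*\subset T^*M$. Iturriaga and S\'anchez-Morgado \cite{ISM} obtained an exponential rate when $\cAt^*$ is a finite set of hyperbolic fixed points. Wang and Yan \cite{WY} gave an example in which $\cAt^*$ is one hyperbolic periodic orbit and the rate is no better than $1/t$. Chen and Zhu \cite{CZ} then determined the rate under the hypothesis
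\begin{equation}\label{HP}\tag{HP}
\cAt^*=\cAt^*_1\sqcup\dots\sqcup\cAt^*_m,\quad\text{each $\cAt_i^*$ a hyperbolic fixed point or periodic orbit.}
\end{equation}
Here periodic orbits are nonconstant, and their hyperbolicity refers to the flow on the energy level. The purpose of this paper is to give a simpler proof of their three convergence theorems \cite[Theorems 1.1--1.3]{CZ}.

\begin{theorem}\label{Thm_semigroup}
Assume \eqref{HP}. There are $C,t_*>0$ such that
\[
\|T_t^-u+c_Ht-u_\infty\|_{C(M)}\le \frac Ct\qquad\text{for all $u\in C(M)$ and $t\ge t_*$.}
\]
\end{theorem}

\begin{theorem}\label{Thm_optimal}
Assume \eqref{HP}, with at least one $\cAt_i^*$ periodic. There are $u\in C^\infty(M)$ and $c,C,t_*>0$ such that
\[
\frac ct\le\|T_t^-u+c_Ht-u_\infty\|_{C(M)}\le\frac Ct\qquad\text{for all $t\ge t_*$.}
\]
\end{theorem}

\begin{theorem}\label{Thm_kernel}
Assume \eqref{HP}. There are $C,t_*>0$ such that
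\begin{equation}\label{h_upper}
\|h_t+c_Ht-h\|_{C(M\times M)}\le\frac Ct\qquad\text{for all $t\ge t_*$.}
\end{equation}
If at least one $\cAt_i^*$ is periodic, there are also $c,t_*>0$ such that
\begin{equation}\label{h_lower}
\|h_t+c_Ht-h\|_{C(M\times M)}\ge\frac ct\qquad\text{for all $t\ge t_*$.}
\end{equation}
\end{theorem}

The proofs in \cite{CZ} go through the following result \cite[Theorem 1.4]{CZ}, in which $\cA\subset M$ is the projection of $\cAt^*$.

\begin{theorem}\label{Thm_subsol}
Assume \eqref{HP}. There are $w\in C^k(M)$ and $\kappa>0$ such that $H(x,d_xw)\le c_H-\kappa\,d(x,\cA)^2$ on $M$, with equality on $\cA$.
\end{theorem}

Chen and Zhu build $w$ from the local stable and unstable manifolds. They need these manifolds to be the graphs of the differentials of weak KAM solutions, a quantitative form of their transversality, and Bernard's smooth subsolutions \cite{Bernard_smooth}. They then construct connecting curves near $\cA$ and bound $h_t+c_Ht-h$ from above and from below by two different surgeries.

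Our proof needs neither Theorem \ref{Thm_subsol} nor the theory behind it. It rests on two elementary inequalities. Take $c_H=0$, let $\Phi_t$ be the Hamiltonian flow, and let $\rho$ be the distance to $\cAt^*$. Subtract from $L$ the differential of a strict critical subsolution, which exists for every Tonelli Hamiltonian, and regard the result as a function $\ell\ge0$ on $T^*M$. The first inequality says that, for a suitable $\tau>0$ and on any compact set,
\begin{equation}\label{three}
3\rho\le\rho\circ\Phi_\tau+\rho\circ\Phi_{-\tau}+C\sqrt{\ell}.
\end{equation}
It is proved by linearization. Integrating it shows that a minimizing curve of duration $t$ comes within $C/\sqrt t$ of $\cA$. The second inequality says that, for a fixed $\theta<1$ and all large $T$,
\begin{equation}\label{compare}
h_t\le h_T+\frac CT\qquad\text{whenever }t\ge\theta T.
\end{equation}
It holds because a long minimizing curve must approach the same orbit of the Aubry set at two distant times. Letting $t\to\infty$ in \eqref{compare} gives one half of \eqref{h_upper}, and summing along a geometric sequence of times gives the other. The optimality also follows from \eqref{three}.

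Several ingredients have earlier sources. Modifying minimizers near the Aubry set is the method of \cite{ISM,WY,SM,CZ}. The change of speed in Lemma \ref{lem_slide} is that of \cite[Lemma 4.3]{CZ}, and the half-period shift in Section \ref{sec_optimal} is also taken from \cite{CZ}. The quadratic cost of a small detour goes back to Mather \cite{Mather}. The function $\ell$ appears in Ni's work on the vanishing discount problem \cite{Ni}. There the integral of $\rho$ along calibrated curves is bounded by counting visits to a neighborhood of $\cAt^*$ and proving exponential estimates, with an energy error, during each visit. Inequality \eqref{three} plays the role of both steps here. Expressing hyperbolicity by a second difference along orbits follows the idea of Lewowicz's Lyapunov functions \cite{Lewowicz}.

\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{sec_prelim} states the standard facts that we use. Section \ref{sec_distance} proves \eqref{three} and its integrated form. Section \ref{sec_rate} proves \eqref{compare}, \eqref{h_upper} and Theorem \ref{Thm_semigroup}, and Section \ref{sec_optimal} proves Theorem \ref{Thm_optimal} and \eqref{h_lower}. Section \ref{sec_subsol} is a complement on which nothing else depends: it recovers Theorem \ref{Thm_subsol} from \eqref{three} and \cite{Bernard_smooth}.

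\section{Preliminaries}\label{sec_prelim}

We give $T^*M$ the Sasaki metric, so that the projection onto $M$ is $1$-Lipschitz. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on the times, points or curves under consideration.

\subsection{Minimal action and the Aubry set}
The two propositions below hold for every Tonelli Hamiltonian. For the first, see \cite{Fathi_book} and, for the semiconcavity, \cite[Appendix B]{Bernard_pseudo}.

\begin{proposition}\label{prop_action}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The infimum defining $h_t(x,y)$ is attained. Every minimizing curve is the projection of a segment of a Hamiltonian orbit, which we call a minimizing orbit. One compact set $\cK\subset T^*M$ contains all minimizing orbits of duration at least $1$.
\item[\rm(ii)] The functions $h_t+c_Ht$, $t\ge1$, are uniformly bounded and uniformly semiconcave on $M\times M$.
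\end{enumerate}
\end{proposition}

We fix such a set $\cK$. A function $F$ is {\it semiconcave} with constant $K$ if $F-K|\cdot|^2$ is concave in each chart of a fixed finite atlas. At a minimum point $q_0$, a supergradient of $F$ must vanish. Hence
\begin{equation}\label{quad}
F(q)\le F(q_0)+C\,d(q,q_0)^2\qquad\text{for all }q,
\end{equation}
with $C$ depending only on $K$ and $\sup|F|$.

A function $w\in C^1(M)$ is a {\it critical subsolution} if $H(x,d_xw)\le c_H$ on $M$, and $c_H$ is the least level at which such a function exists. The next statement is \cite[Theorem B]{Bernard_C11}. With $f$ of class $C^1$, which is enough for Sections \ref{sec_distance} and \ref{sec_rate}, it is due to Fathi and Siconolfi \cite{FS}.

\begin{proposition}\label{prop_Aubry}
The Aubry set $\cAt^*$ is a nonempty compact invariant subset of $H^{-1}(c_H)$. It lies in the graph of $dw$ for every $C^1$ critical subsolution $w$. There is a critical subsolution $f\in C^{1,1}(M)$ with $H(x,d_xf)<c_H$ for all $x\notin\cA$.
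\end{proposition}

We fix such an $f$. In particular, $\cAt^*=\{(x,d_xf):x\in\cA\}$.

\subsection{Hyperbolic dynamics}
The Hamiltonian vector field $X_H$ and its flow $\Phi_t$ are of class $C^1$. Under \eqref{HP} there is a continuous $D\Phi_t$-invariant splitting
\begin{equation}\label{splitting}
\ker d_aH=E^s(a)\oplus\R X_H(a)\oplus E^u(a),\qquad a\in\cAt^*,
\end{equation}
and there is $\mu>0$ such that $D\Phi_t|_{E^s}$ and $D\Phi_{-t}|_{E^u}$ have norm at most $Ce^{-\mu t}$ for $t\ge0$. This includes the fixed points, where $d_aH=0$ and $X_H(a)=0$.

For $\xi\in T_a(T^*M)$, let $|\xi|_\perp$ be the distance from $\xi$ to $\R X_H(a)$. On $\ker d_aH$ this quantity is comparable to $|\xi^s|+|\xi^u|$, uniformly in $a$, where $\xi^s$ and $\xi^u$ are the components in \eqref{splitting}. Now $D\Phi_\tau$ expands $\xi^u$, and $D\Phi_{-\tau}$ expands $\xi^s$, by a factor at least $ce^{\mu\tau}$. We can therefore fix $\tau>0$ such that
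\begin{equation}\label{linear}
|D\Phi_\tau(a)\xi|_\perp+|D\Phi_{-\tau}(a)\xi|_\perp\ge4|\xi|_\perp,
\qquad a\in\cAt^*,\quad\xi\in\ker d_aH.
\end{equation}
The proofs of Theorems \ref{Thm_semigroup}--\ref{Thm_kernel} use hyperbolicity only through \eqref{linear}.

\section{Hyperbolicity and the Distance to the Aubry Set}\label{sec_distance}

\noindent\textit{Notation.} From now on we assume \eqref{HP} and, after subtracting a constant from $H$, that $c_H=0$. We write $\cA_i$ for the projection of $\cAt_i^*$ and $\rho(z):=d(z,\cAt^*)$. The normalized Lagrangian and its minimal action are
\[
\hL(x,v):=L(x,v)-d_xf(v),\qquad h_t^\hL(x,y):=h_t(x,y)+f(x)-f(y).
\]
Both are nonnegative by Fenchel's inequality, and $h_t^\hL$ is bounded uniformly in $t\ge1$.

This section proves the following estimate.

\begin{theorem}\label{Thm_distance}
There is a continuous function $W:T^*M\to\R$, vanishing on $\cAt^*$, such that every minimizing orbit $z:[0,t]\to T^*M$ with $t\ge1$ satisfies
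\begin{equation}\label{integrated}
\int_0^t\rho(z(s))\,ds\le W(z(t))-W(z(0))+C\sqrt{t\,h_t^\hL(\gamma(0),\gamma(t))},
\end{equation}
where $\gamma$ is the projection of $z$. In particular,
\begin{equation}\label{close}
\min_{0\le s\le t}d(\gamma(s),\cA)\le\frac C{\sqrt t}.
\end{equation}
\end{theorem}

\subsection{Two pointwise inequalities}
Define the continuous function $\ell(x,p):=\hL(x,\partial_pH(x,p))$ on $T^*M$. Its integral along a minimizing orbit is $h_t^\hL(\gamma(0),\gamma(t))$. Inequality \eqref{linear} says nothing about the direction transverse to the energy level, and the first lemma controls that direction by $\ell$.

\begin{lemma}\label{lem_energy}
The zero set of $\ell$ is $\cAt^*$, and $|H|\le C\sqrt\ell$ on $\cK$.
\end{lemma}

\begin{proof}
By Legendre duality,
\begin{equation}\label{ell}
\begin{aligned}
\ell(x,p)&=\langle p-d_xf,\partial_pH(x,p)\rangle-H(x,p)\\
&=\big[H(x,d_xf)-H(x,p)-\langle d_xf-p,\partial_pH(x,p)\rangle\big]+|H(x,d_xf)|.
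\end{aligned}
\end{equation}
The bracket is positive unless $p=d_xf$, and the last term vanishes exactly when $x\in\cA$. This proves the first claim. On $\cK$, Taylor's formula bounds the bracket below by $c|p-d_xf|^2$. Since $\ell$ is bounded on $\cK$, we get
\[
|H(x,p)|\le|H(x,d_xf)|+C|p-d_xf|\le\ell+C\sqrt\ell\le C\sqrt\ell.\qedhere
\]
\end{proof}

\begin{lemma}[Three-point inequality]\label{lem_three}
There is $C>0$ such that \eqref{three} holds on $\cK$.
\end{lemma}

\begin{proof}
Otherwise there are $z_j\in\cK$ such that, with $r_j:=\rho(z_j)$,
\begin{equation}\label{failure}
3r_j>\rho(\Phi_\tau z_j)+\rho(\Phi_{-\tau}z_j)+j\sqrt{\ell(z_j)},\qquad j=1,2,\dots.
\end{equation}
Then $r_j>0$ and $\ell(z_j)\to0$. By Lemma \ref{lem_energy} and compactness, $r_j\to0$ and $H(z_j)/r_j\to0$.

Write $z_j=\exp_{a_j}(r_j\xi_j)$ with $a_j\in\cAt^*$ and $|\xi_j|=1$. Along a subsequence, $(a_j,\xi_j)\to(a,\xi)$. As $H(a_j)=0$, we have $d_aH(\xi)=\lim H(z_j)/r_j=0$.

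The set $\cAt^*$ is a finite disjoint union of points and embedded $C^1$ circles, with tangent space $\R X_H$. Therefore $\rho(\exp_b\eta)=|\eta|_\perp+o(|\eta|)$ as $\eta\to0$, uniformly in $b\in\cAt^*$. Since $\Phi_s$ is $C^1$ and preserves $\cAt^*$, it follows that
\begin{equation}\label{limit}
\rho(\Phi_sz_j)/r_j\longrightarrow|D\Phi_s(a)\xi|_\perp\qquad\text{for each }s\in\R.
\end{equation}
The case $s=0$ gives $|\xi|_\perp=1$. Dividing \eqref{failure} by $r_j$, we find
\[
3\ge|D\Phi_\tau(a)\xi|_\perp+|D\Phi_{-\tau}(a)\xi|_\perp,
\]
which contradicts \eqref{linear}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_distance}}

\begin{proof}
The function
\[
W(z):=\int_0^\tau\big[\rho(\Phi_sz)-\rho(\Phi_{-s}z)\big]\,ds
\]
is continuous and vanishes on $\cAt^*$. Its derivative along the flow is $\rho\circ\Phi_\tau+\rho\circ\Phi_{-\tau}-2\rho$. So along an orbit in $\cK$, inequality \eqref{three} reads
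\[
\rho(z(s))\le\frac d{ds}W(z(s))+C\sqrt{\ell(z(s))}.
\]
Integration and the Cauchy--Schwarz inequality give \eqref{integrated}. The right-hand side of \eqref{integrated} is at most $C\sqrt t$, because $W|_\cK$ and $h_t^\hL$ are bounded. Dividing by $t$ gives \eqref{close}.
\end{proof}

\section{Convergence Rate Estimates}\label{sec_rate}

Set $N:=2m+3$ and $\theta:=1-\frac1{2N}$, where $m$ is the number of orbits in \eqref{HP}.

\begin{proposition}\label{prop_compare}
If $T\ge2N$ and $t\ge\theta T$, then $h_t\le h_T+C/T$ on $M\times M$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop_compare}}
We first bound the cost of moving along one orbit in a prescribed time.

\begin{lemma}\label{lem_slide}
If $a$ and $b$ lie in the same $\cA_i$ and $\sigma\ge1$, then $h_\sigma^\hL(a,b)\le C/\sigma$.
\end{lemma}

\begin{proof}
Let $\bgamma$ be the projection of the orbit $\cAt_i^*$, with $\bgamma(0)=a$. Choose $r\ge0$ with $\bgamma(\sigma+r)=b$, taking $r$ less than the period, or $r=0$ for a fixed point. The curve $\zeta(s):=\bgamma((1+r/\sigma)s)$ runs from $a$ to $b$ in time $\sigma$. For each $s$, the function $\hL(\bgamma(s),\cdot)$ has Hessian $\partial^2_{vv}L$ and attains its minimum $0$ at $\dot{\bgamma}(s)$. Hence $\hL(\zeta,\dot\zeta)\le C(r/\sigma)^2$, and we integrate over $[0,\sigma]$.
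\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_compare}]
Let $\gamma:[0,T]\to M$ be a minimizing curve from $x$ to $y$.

\smallskip
\noindent\textbf{Step 1: two approaches to the same orbit.}
Divide $[0,T]$ into $N$ equal intervals, numbered from $1$ to $N$. By \eqref{close}, each of the $m+1$ even-numbered intervals contains a time at which $\gamma$ is within $C/\sqrt T$ of some $\cA_i$. Two of these times, say $s<s'$, have the same index $i$. Thus there are $a,b\in\cA_i$ with
\[
d(\gamma(s),a)^2+d(\gamma(s'),b)^2\le\frac CT,
\qquad\text{and}\qquad
\min\{s,\ s'-s,\ T-s'\}\ge\frac TN\ge2.
\]
The function
\[
F(q,q'):=h_s(x,q)+h_{s'-s}(q,q')+h_{T-s'}(q',y)
\]
attains its minimum $h_T(x,y)$ at $(\gamma(s),\gamma(s'))$. By Proposition \ref{prop_action}(ii), it is bounded and semiconcave with uniform constants. So \eqref{quad} gives $F(a,b)\le h_T(x,y)+C/T$.

\smallskip
\noindent\textbf{Step 2: changing the duration of the middle piece.}
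Put $\sigma:=t-T+s'-s$. The assumption $t\ge\theta T$ gives $\sigma\ge T/(2N)\ge1$. By Lemma \ref{lem_slide} and $h^\hL_{s'-s}\ge0$,
\[
h_\sigma(a,b)-h_{s'-s}(a,b)=h^\hL_\sigma(a,b)-h^\hL_{s'-s}(a,b)\le\frac CT.
\]
Since $s+\sigma+(T-s')=t$, we conclude that
\[
h_t(x,y)\le h_s(x,a)+h_\sigma(a,b)+h_{T-s'}(b,y)\le F(a,b)+\frac CT\le h_T(x,y)+\frac CT.\qedhere
\]
\end{proof}

\subsection{The rate for the minimal action and the semigroup}

\begin{proof}[Proof of \eqref{h_upper} and Theorem \ref{Thm_semigroup}]
Proposition \ref{prop_compare} gives $\limsup_{t\to\infty}h_t\le h_T+C/T$ for every $T\ge2N$. Taking the lower limit in $T$ shows that $h_t\to h$ pointwise, and hence
\[
h\le h_T+\frac CT,\qquad T\ge2N.
\]
For the opposite bound, let $t\ge2N$ and $t_j:=\theta^{-j}t$. The same proposition gives $h_{t_{j-1}}-h_{t_j}\le C\theta^j/t$ for $j\ge1$. Summing over $j$,
\[
h_t-h\le\frac{C\theta}{(1-\theta)\,t}.
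\]
This proves \eqref{h_upper} with $t_*=2N$. Finally, for every $u\in C(M)$ and $x\in M$,
\begin{equation}\label{transfer}
\Big|T_t^-u(x)-\inf_{y\in M}\{u(y)+h(y,x)\}\Big|\le\|h_t-h\|_{C(M\times M)}.
\end{equation}
So the infimum in \eqref{transfer} equals $u_\infty(x)$, and Theorem \ref{Thm_semigroup} follows.
\end{proof}

\section{Optimality of the Convergence Rate}\label{sec_optimal}

Suppose that $\cAt_1^*$ is periodic, with least period $P$. Write this orbit as $s\mapsto(\bgamma(s),d_{\bgamma(s)}f)$, and set $x_0:=\bgamma(0)$ and $\omega:=2\pi/P$. The orbit is a simple closed $C^k$ curve with nonzero velocity, and $df$ is Lipschitz. Hence $\bgamma$ is injective on $[0,P)$ and $\dot{\bgamma}$ never vanishes. So $\cA_1$ is an embedded $C^k$ circle, disjoint from the other $\cA_i$, and we can choose $\varphi\in C^2(M,\mathbb C)$ with
\[
\varphi(\bgamma(s))=e^{\ii\omega s}\quad(s\in\R),\qquad\varphi=0\quad\text{on }\cA\setminus\cA_1.
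\]
This function measures how far a minimizer drifts out of phase with $\bgamma$.

\begin{lemma}\label{lem_phase}
If $z:[0,t]\to T^*M$ is a minimizing orbit with projection $\gamma$ and $t\ge1$, then
\[
\big|e^{-\ii\omega t}\varphi(\gamma(t))-\varphi(\gamma(0))\big|\le C\int_0^t\rho(z(s))\,ds.
\]
\end{lemma}

\begin{proof}
The function $\psi(x,p):=d_x\varphi(\partial_pH(x,p))-\ii\omega\varphi(x)$ is $C^1$ and vanishes on $\cAt^*$, so $|\psi|\le C\rho$ on $\cK$. The derivative of $e^{-\ii\omega s}\varphi(\gamma(s))$ is $e^{-\ii\omega s}\psi(z(s))$, and we integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_optimal} and \eqref{h_lower}]
\textbf{Step 1: the initial datum.}
Choose $u\in C^\infty(M)$ such that $g:=u-f$ vanishes at $x_0$ and is positive elsewhere. This is possible because $f\in C^{1,1}$: in a chart at $x_0$, add a large multiple of $|x-x_0|^2$ to the first-order Taylor polynomial of $f$, and join the result by a cutoff to a constant larger than $\max f$. Then
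\begin{equation}\label{value}
T_t^-u(x)-f(x)=\min_{y\in M}\{g(y)+h_t^\hL(y,x)\}\ge0.
\end{equation}
For $x\in\cA_1$ and $t\ge1$, the choice $y=x_0$ and Lemma \ref{lem_slide} bound \eqref{value} by $C/t$. Thus $u_\infty=f$ on $\cA_1$.

\smallskip
\noindent\textbf{Step 2: arriving half a period out of phase.}
Let $x_t:=\bgamma(t+P/2)$, and let $y_t$ attain the minimum in \eqref{value} for $x=x_t$. By Step 1,
\[
\vep_t:=T_t^-u(x_t)-u_\infty(x_t)=g(y_t)+h_t^\hL(y_t,x_t)\longrightarrow0\qquad\text{as }t\to\infty.
\]
Both summands are nonnegative, so $y_t\to x_0$. Let $z_t:[0,t]\to\cK$ be a minimizing orbit for $h_t(y_t,x_t)$. Then $\int_0^t\ell(z_t(s))\,ds\le\vep_t$. Every limit point $z$ of $z_t(0)$ therefore satisfies $\int_0^1\ell(\Phi_sz)\,ds=0$, and so lies in $\cAt^*$. Integrating over $[-1,0]$ gives the same conclusion for $z_t(t)$. Hence $W(z_t(0))$ and $W(z_t(t))$ tend to $0$.

Since $e^{-\ii\omega t}\varphi(x_t)=-1$, Lemma \ref{lem_phase} and \eqref{integrated} now give
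\[
|1+\varphi(y_t)|\le o(1)+C\sqrt{t\vep_t}.
\]
The left-hand side tends to $2$. Thus $\vep_t\ge c/t$ for all large $t$. With Theorem \ref{Thm_semigroup} this proves Theorem \ref{Thm_optimal}, and with \eqref{transfer} it proves \eqref{h_lower}.
\end{proof}

This completes the proof of Theorems \ref{Thm_semigroup}--\ref{Thm_kernel}.

\section{A Complement on Quadratically Strict Subsolutions}\label{sec_subsol}

Inequality \eqref{three} also implies that a small quadratic potential does not raise the critical value. This reduces Theorem \ref{Thm_subsol} to the theorem of Bernard \cite{Bernard_smooth}, used in \cite{CZ} as well: \emph{a $C^k$ Tonelli Hamiltonian satisfying \eqref{HP} has a $C^k$ critical subsolution.} The device of absorbing strictness into a potential comes from \cite{Bernard_C11}.

\begin{proof}[Proof of Theorem \ref{Thm_subsol}]
\textbf{Step 1: the perturbation.}
Each $\cA_i$ is a point or an embedded $C^k$ circle. Adapted charts and a partition of unity thus give $V\in C^k(M)$ with $c\,d(x,\cA)^2\le V(x)\le d(x,\cA)^2$. For $0\le\vep\le1$, let $\Phi^\vep_t$ and $c_\vep$ be the flow and the critical value of $H_\vep:=H+\vep V$. Testing with $f$ shows that $c_\vep\le\max V$. We enlarge $\cK$ to contain $\{H\le\max V\}$, and hence the Aubry set of every $H_\vep$.

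On $\cAt^*$ we have $dH_\vep=dH$ and $\Phi^\vep_t=\Phi_t$. Moreover, $D\Phi_t^\vep(z)$ is continuous in $(\vep,z)$. So for small $\vep$ the orbits $\cAt^*_i$ are hyperbolic for $H_\vep$. For small $\vep$ we also have
\begin{equation}\label{three_eps}
3\rho\le\rho\circ\Phi^\vep_\tau+\rho\circ\Phi^\vep_{-\tau}+C_0\sqrt\ell\qquad\text{on }\cK,
\end{equation}
with the same $\rho$ and $\ell$ as before and with $C_0$ independent of $\vep$. Indeed, \eqref{limit} remains true for $\Phi_s^{\vep_j}z_j$ when $\vep_j\to0$, so the proof of Lemma \ref{lem_three} applies unchanged.

\smallskip
\noindent\textbf{Step 2: the critical value.}
Let $\nu$ be a $\Phi^\vep_t$-invariant probability measure on the Aubry set of $H_\vep$, and let $w_\vep$ be a $C^1$ critical subsolution of $H_\vep$. On that set $p=d_xw_\vep$ and $H=c_\vep-\vep V$. By the first line of \eqref{ell}, $\ell+c_\vep-\vep V$ is then the derivative of $w_\vep-f$ along the flow, so its integral vanishes. Taking $L^2(\nu)$ norms in \eqref{three_eps} and using invariance gives $\int\rho^2\,d\nu\le C_0^2\int\ell\,d\nu$. Therefore, for small $\vep$,
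\[
c_\vep=\int(\vep V-\ell)\,d\nu\le(\vep C_0^2-1)\int\ell\,d\nu\le0.
\]
As $H_\vep\ge H$, it follows that $c_\vep=0$.

\smallskip
\noindent\textbf{Step 3: regularity.}
Fix a small $\vep>0$. By Step 2, $w_{2\vep}$ is a critical subsolution of both $H$ and $H_\vep$, strict outside $\cA$. By Proposition \ref{prop_Aubry}, the Aubry set of $H_\vep$ is an invariant subset of $\{(x,d_xw_{2\vep}):x\in\cA\}=\cAt^*$. Hence $H_\vep$ satisfies \eqref{HP}, and Bernard's theorem gives $w\in C^k(M)$ with
\[
H(x,d_xw)\le-\vep V(x)\le-c\vep\,d(x,\cA)^2.
\]
Equality on $\cA$ follows from Proposition \ref{prop_Aubry}.
\end{proof}

\end{document}
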